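\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\divi}{div}

\numberwithin{equation}{section}

\title[On the plurigenera of varieties with infinite fundamental group]
{On the plurigenera of varieties with infinite algebraic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold of general type, and let $\ga$ be the dimension of the Shafarevich variety of $\pialg(X)$. We obtain three results on the plurigenera of $X$:
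\begin{itemize}
\item If $\ga>0$, then $P_{a+b}^{1/\ga}\ge P_a^{1/\ga}+P_b^{1/\ga}$ for all $a,b\ge2$ such that $P_a$ and $P_b$ are nonzero.
\item If $\pialg(X)$ is generically large, then $P_4\ge 2^n$. Koll\'ar's bound was $P_4\ge2$.
\item Under the same hypothesis, the $4$-canonical image of $X$ has dimension at least $n/\log_2(5n)$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Any two nonzero plurigenera of a smooth projective variety $X$ satisfy Hopf's inequality:
$$P_{a+b}\ge P_a+P_b-1.$$
Without further hypotheses little more can be said for small $a$ and $b$. The situation changes when $X$ has many \'etale covers.

The size of $\pialg(X)$ is measured by the Shafarevich map, constructed by Koll\'ar (\cite{ko1}, \cite{ko2}, see also \cite{campana}). This is an almost holomorphic fibration $\sh\colon X\dashrightarrow\Sh(X)$ with the following property. There is a countable union $\B$ of proper closed subsets of $X$ such that a subvariety $Z\not\subset\B$ is contracted by $\sh$ if and only if the fundamental group of its normalization has finite image in $\pialg(X)$. We set $\ga(X):=\dim\Sh(X)$. So $\ga(X)=0$ means that $\pialg(X)$ is finite. When $\ga(X)=\dim X$, the group $\pialg(X)$ is called {\em generically large}.

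For an $n$-fold $X$ of general type, the following facts are known:
\begin{itemize}
\item[(I)] if $X'\to X$ is an \'etale cover of degree $d$, then $P_m(X')=dP_m(X)$ for every $m\ge2$ (\cite{ko2}, \cite[Theorem 11.2.23]{laz});
\item[(II)] if $\pialg(X)$ is generically large, then $P_m\ge1$ for $m\ge2$ and $P_m\ge2$ for $m\ge4$ (\cite{ko1}, \cite{ko2}; see \cite{takayama} for the topological fundamental group);
\item[(III)] if $X$ has maximal Albanese dimension, then $|3K_X|$ is birational (\cite{jlt}).
\end{itemize}

The bounds in (II) do not improve as $n$ grows. The much stronger statement (III) rests on generic vanishing, which gives nothing when $X$ and all its covers are regular. This leaves the problem of deciding whether, for a generically large group, some fixed pluricanonical system has to grow with the dimension. We show that $|4K_X|$ does, both in the number of its sections and in the dimension of its image.

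\medskip

Our main result replaces Hopf's inequality by one of Brunn--Minkowski type, whose exponent is dictated by the fundamental group:

\begin{thm}\label{BM}
Let $X$ be a smooth projective variety of general type with $\ga:=\ga(X)>0$. Let $a,b\ge2$ be integers such that $P_a(X)$ and $P_b(X)$ are nonzero.

Then
$$P_{a+b}(X)^{1/\ga}\ge P_a(X)^{1/\ga}+P_b(X)^{1/\ga}.$$
\end{thm}

Read in the opposite direction, this restricts the fundamental group of a variety whose plurigenera grow slowly:

\begin{cor}\label{curve}
Let $X$ be a smooth projective variety of general type such that $P_{2m}(X)<4P_m(X)$ for some $m\ge2$.

Then either $\pialg(X)$ is finite, or $X$ has a fibration onto a curve such that the fundamental group of a general fibre has finite image in $\pialg(X)$.
\end{cor}

The constant $4$ cannot be increased, as one sees by taking a product of two curves and letting $m$ go to infinity. For a minimal surface, the condition $K^2<3\chi$ can be written $P_2<4\chi$. Thus Corollary \ref{curve} is an analogue in every dimension of the theorem of Horikawa and Reid on such surfaces (\cite{horikawa}, \cite{reid}).

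For a generically large group, the bounds of (II) become exponential:

\begin{thm}\label{exp}
Let $X$ be a smooth projective $n$-fold such that $\pialg(X)$ is generically large.
\begin{enumerate}
\item If $X$ is of general type, then $P_m(X)\ge\lfloor m/2\rfloor^n$ for every $m\ge2$. In particular, $P_4(X)\ge2^n$.
\item If $L$ is a big divisor on $X$, then $h^0(2K_X+2L)\ge 2^n$.
\end{enumerate}
\end{thm}

Equality holds in (2) for a principally polarized abelian variety $(A,\Theta)$. A double cover of $A$ branched on a smooth divisor of $|2\Theta|$ has $P_m=m^n+(m-1)^n$ for $m\ge2$. So exponential growth is the correct order of magnitude in (1). These double covers also satisfy $P_4/P_2=2^n(1+o(1))$ as $n\to\infty$, which shows that Theorem \ref{BM} is asymptotically sharp already for $a=b=2$.

Our last result shows that the new sections cannot all come from a variety of small dimension:

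\begin{thm}\label{image}
Let $X$ be a smooth projective $n$-fold of general type such that $\pialg(X)$ is generically large. Let $m\ge4$ be even and let $e$ be the dimension of the $m$-canonical image of $X$.

Then $(m/2)^n\le(me)^e+e$. In particular, the $4$-canonical image has dimension at least $n/\log_2(5n)$, and $|4K_X|$ is not composed with a pencil if $n\ge3$.
\end{thm}

These results fall short of a full analogue of (III). We do not prove that $|mK_X|$ is birational, or even generically finite, for some $m$ independent of $n$. Nor does the method improve the bounds for $P_2$ and $P_3$.

\medskip

The proof of Theorem \ref{BM} takes place on a tower of \'etale covers, as in Koll\'ar's proof of (II) and Pardini's proof of the Severi inequality \cite{pardini}. The closest earlier inequalities are those of Barja, Pardini and Stoppino \cite{bps} for linear systems on varieties of maximal Albanese dimension, which use the covers induced by multiplication maps. Following Okounkov (\cite{okounkov}, cf. also \cite{lm}), we replace a space of sections by the set of its leading exponents. The Brunn--Minkowski inequality for finite sets has an error term, and for sets closed under lowering coordinates this term is controlled by the coordinate slices. This observation is used by Green and Tao in \cite{gt}. What we prove is that, in $\ga$ of the coordinate directions, the slices are negligible compared with the degree of the cover.

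\medskip

{\bf Notation and conventions.} The ground field is $\C$, and $\N$ contains $0$. A property holds at a very general point if it holds outside a countable union of proper closed subsets. We write $\varepsilon(A,x)$ for the Seshadri constant of $A$ at $x$. The multiplier ideal of an effective $\Q$-divisor $\Delta$ is $\J(\Delta)$, and the asymptotic multiplier ideal of a big divisor $L$ is $\J(\|L\|)$.

\section{The proof of Theorem \ref{BM}}

Throughout this section $X$ is a smooth projective $n$-fold with $\ga:=\ga(X)>0$. The group $\pialg(X)$ is topologically finitely generated, so there is a tower of connected Galois \'etale covers $\pi_i\colon X_i\to X$ that dominates every finite \'etale cover of $X$. We let $G_i$ be the Galois group of $\pi_i$ and $d_i$ its order. The pull-back to $X_i$ of a divisor $M$ is denoted by $M_i$.

Fix a very ample divisor $A$ and general sections $t_0,\dots,t_n$ of $\OO_X(A)$. The functions $z_j:=t_j/t_0$ give local coordinates at a general point of $X$, hence also at the points of $X_i$ above it. For a very general $c=(c_{\ga+1},\dots,c_n)\in\C^{n-\ga}$ we set
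$$Y:=\{t_j=c_jt_0\ \text{ for } j>\ga\}\subset X,\qquad Y_i:=\pi_i^{-1}(Y).$$
(If $\ga=n$, then $Y=X$.) By Bertini's theorem, $Y$ and the $Y_i$ are smooth and irreducible of dimension $\ga$. A general fibre of $\sh$ has dimension $n-\ga$ and meets $Y$ in a finite nonempty set, so $\sh|_Y$ is generically finite.

The first lemma is essentially known (cf. \cite{ko2}, \cite{dd}).

\begin{lem}\label{seshadri}
Let $x$ be a very general point of $Y$ and let $x_i\in Y_i$ lie over $x$. Then $\varepsilon(A_i|_{Y_i},x_i)$ tends to infinity with $i$.
\end{lem}

\begin{proof}
Let $\B'\subset Y$ be the union of $\B\cap Y$ and of the locus where $\sh|_Y$ is undefined or not quasi-finite. For a curve $C\subset Y$, let $H_C\subset\pi_1(X)$ be the image of the fundamental group of the normalization of $C$. If $C\not\subset\B'$, then $H_C$ has infinite image in $\pialg(X)$.

Fix an integer $N\ge1$ and set $R:=(\ga N)^\ga$. The normalizations of the curves of degree $\le R$ fit into finitely many smooth families. Hence, up to conjugation, these curves give only finitely many subgroups $H_C$. It follows that for $i\gg0$ the image of $H_C$ in $G_i$ has order $>R$ for all the curves $C\not\subset\B'$ of degree $\le R$. This order is the degree over $C$ of each component of $\pi_i^{-1}(C)$. Therefore, for $i\gg0$, every curve of $Y_i$ not contained in $\pi_i^{-1}(\B')$ has $A_i$-degree $>R$.

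Let $Z\subset Y_i$ be a subvariety of dimension $r>0$ containing a point $y\notin\pi_i^{-1}(\B')$. Cutting $Z$ with $r-1$ general divisors of $\pi_i^*|A|$ through $y$, we get
$$A_i^r\cdot Z>R\ge(rN)^r.$$
By \cite[Theorem 3.1]{ekl}, if these inequalities hold for all the subvarieties not contained in a given countable union of proper closed subsets, then the Seshadri constant at a very general point is at least $N$. There are countably many pairs $(i,N)$, so a very general $x$ works for all of them.
\end{proof}

We write $u\in\N^n$ as $(u',u'')$, with $u'\in\N^\ga$ and $u''\in\N^{n-\ga}$. We order $\N^n$ by comparing first $u''$ and then $u'$, each by total degree and then lexicographically. This is a well-ordering compatible with addition.

Let $y\in X_i$ be a point where the $z_j-z_j(y)$ are local coordinates. For a nonzero section $s$ of a line bundle, we denote by $\nu_y(s)$ the smallest exponent in the Taylor expansion of $s$ at $y$. It does not depend on the trivialization, and $\nu_y(ss')=\nu_y(s)+\nu_y(s')$. If $V$ is a space of sections, the set $\nu_y(V):=\nu_y(V\setminus\{0\})$ has exactly $\dim V$ elements.

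A set $S\subset\N^n$ is a {\em down-set} if it contains $v$ whenever it contains some $u$ with $v_j\le u_j$ for all $j$. The next lemma is a classical property of generalized Wronskians.

\begin{lem}\label{down}
Let $V$ be a space of sections of a line bundle on $X_i$. Then $\nu_y(V)$ is a down-set for all $y$ in a nonempty Zariski open subset of $X_i$.
\end{lem}

\begin{proof}
Using a rational trivialization, regard a basis of $V$ as a vector $\mathbf s\in\C(X_i)^h$, where $h=\dim V$. For $u\in\N^n$, let $\partial^u$ be the corresponding partial derivative with respect to $z_1,\dots,z_n$. Let $S$ be the set of those $u$ for which $\partial^u\mathbf s$ is not a $\C(X_i)$-linear combination of the $\partial^v\mathbf s$ with $v<u$. By Taylor's formula the derivatives of $\mathbf s$ span $\C(X_i)^h$, so $|S|=h$.

If $u\notin S$, we have a relation
\begin{equation}\label{relation}
\partial^u\mathbf s=\sum_{v\in S,\ v<u}\lambda_v\,\partial^v\mathbf s.
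\end{equation}
Differentiating it with respect to $z_j$, we see that raising the $j$-th coordinate of $u$ by $1$ gives again an element outside $S$. So $S$ is a down-set.

Now let $y$ be a point where $\mathbf s$ and the trivialization are regular, the $z_j$ give coordinates, and $\det(\partial^v\mathbf s)_{v\in S}$ does not vanish. By Cramer's rule, all the coefficients $\lambda_v$ in (\ref{relation}) are regular at $y$. Hence no $u\notin S$ belongs to $\nu_y(V)$. Since $\nu_y(V)$ has $h$ elements, it is equal to $S$.
\end{proof}

The next lemma is the step where the fundamental group is used.

\begin{lem}\label{slice}
Let $M$ be a divisor on $X$ and let $x_i$ be as in Lemma \ref{seshadri}. For $j\le\ga$ set
$$T_{i,j}:=\{u\in\nu_{x_i}(H^0(X_i,M_i))\ :\ u_j=0\}.$$
Then $|T_{i,j}|=o(d_i)$ as $i\to\infty$.
\end{lem}

\begin{proof}
We write $\nu$ for $\nu_{x_i}$. Fix an integer $N\ge1$ and take $i$ so large that $\varepsilon(A_i|_{Y_i},x_i)>N+\ga$. For $k\gg0$, the restriction of $kA_i$ to $Y_i$ separates jets of order $k(N+\ga)$ at $x_i$ (\cite[Theorem 5.1.17]{laz}). By Serre vanishing, all its sections extend to $X_i$.

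Consider the box
$$\Pi_k:=\{u\in\N^n\ :\ u_j<kN,\ \ u_l<k\ \text{ for } l\ne j\},$$
which has $Nk^n$ elements, and let $u=(u',u'')\in\Pi_k$. By the previous paragraph there is $\sigma\in H^0(X_i,kA_i)$ with $\nu(\sigma)=(u',0)$. Multiplying $\sigma$ by $\prod_{l>\ga}(t_l-c_lt_0)^{u_l}$ and by a suitable power of $t_0$, we obtain a section $\sigma_u\in H^0(X_i,knA_i)$ with $\nu(\sigma_u)=u$.

If $s\in H^0(X_i,M_i)$ has $\nu(s)=w\in T_{i,j}$, then $\nu(s^k\sigma_u)=kw+u$. Since $w_j=0$ and $u_l<k$ for $l\neq j$, the vector $kw+u$ determines both $w$ and $u$. Thus
$$Nk^n\,|T_{i,j}|\le h^0(X_i,k(M_i+nA_i)).$$
Choose an integer $\alpha>0$, independent of $i$ and $N$, such that $(\alpha-n)A-M$ is linearly equivalent to an effective divisor. The right-hand side is then at most $h^0(X_i,k\alpha A_i)$. Dividing by $k^n$ and letting $k\to\infty$, we find
$$|T_{i,j}|\le\frac{\alpha^nA^n}{n!\,N}\,d_i.$$
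This holds for every $N$ and all $i$ large with respect to $N$.
\end{proof}

We use the Borell--Brascamp--Lieb inequality in the following form (\cite[Theorem 10.1]{gardner}, with $p=\infty$ and $\lambda=1/2$). Let $f,g,h$ be nonnegative integrable functions on $\R^\ga$, with $\int f>0$ and $\int g>0$. Assume that $h(\xi+\eta)\ge\max\{f(\xi),g(\eta)\}$ whenever $f(\xi)g(\eta)>0$. Then
\begin{equation}\label{bbl}
\Big(\int h\Big)^{1/\ga}\ge\Big(\int f\Big)^{1/\ga}+\Big(\int g\Big)^{1/\ga}.
\end{equation}

\begin{prop}\label{product}
Let $M$, $M'$ be divisors on $X$. For every $i$, let $V_i\subset H^0(X_i,M_i)$ and $V_i'\subset H^0(X_i,M_i')$ be nonzero subspaces, and let $W_i\subset H^0(X_i,M_i+M_i')$ be the span of their products. Then
$$\dim W_i\ge\big((\dim V_i)^{1/\ga}+(\dim V_i')^{1/\ga}\big)^\ga-o(d_i).$$
\end{prop}

\begin{proof}
Choose $c$ very general and then $x\in Y$ very general. Then Lemma \ref{slice} applies to $M+M'$, and for every $i$ Lemma \ref{down} applies to $W_i$ at $x_i$. Fix $i$ and let $S$, $S'$, $C$ be the images of $V_i$, $V_i'$, $W_i$ under $\nu_{x_i}$. So $S+S'\subset C$ and $C$ is a down-set.

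Set $Q:=\{0,1\}^\ga\times\{0\}\subset\N^n$, and let $\mathbf 1\in Q$ be the vector whose first $\ga$ coordinates equal $1$. Take $u=w+q$ with $w\in C$ and $q\in Q$. If $u_1,\dots,u_\ga$ are all positive, then $u-\mathbf 1$ is coordinatewise at most $w$, so it lies in $C$. Otherwise $w_j=0$ for some $j\le\ga$, namely $w\in T_{i,j}$. Hence
\begin{equation}\label{upper}
|C+Q|\le|C|+2^\ga\sum_{j\le\ga}|T_{i,j}|=\dim W_i+o(d_i).
\end{equation}

For $\xi\in\R^\ga$, let $\lfloor\xi\rfloor$ be the vector of the integer parts of its coordinates. Let $f(\xi)$ be the number of $u\in S$ with $u'=\lfloor\xi\rfloor$. Define $g$ and $h$ in the same way, using $S'$ and $C+Q$. The integrals of $f$, $g$, $h$ are $|S|$, $|S'|$, $|C+Q|$.

Suppose that $f(\xi)g(\eta)>0$. We have $\lfloor\xi+\eta\rfloor=\lfloor\xi\rfloor+\lfloor\eta\rfloor+q'$ for some $q=(q',0)\in Q$. If $u\in S$ is counted by $f(\xi)$ and $v\in S'$ is counted by $g(\eta)$, then $u+v+q$ is counted by $h(\xi+\eta)$. Keeping $u$ or $v$ fixed, we get $h(\xi+\eta)\ge\max\{f(\xi),g(\eta)\}$. So (\ref{bbl}) gives
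$$|C+Q|\ge\big(|S|^{1/\ga}+|S'|^{1/\ga}\big)^\ga,$$
and we conclude by (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
Apply Proposition \ref{product} to $V_i:=H^0(X_i,aK_{X_i})$ and $V_i':=H^0(X_i,bK_{X_i})$. By statement (I) of the Introduction we get
$$d_iP_{a+b}(X)\ge d_i\big(P_a(X)^{1/\ga}+P_b(X)^{1/\ga}\big)^\ga-o(d_i).$$
It remains to divide by $d_i$ and let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curve}]
The hypothesis implies $P_m(X)>0$. If $\pialg(X)$ is infinite, Theorem \ref{BM} gives $P_{2m}(X)\ge2^{\ga}P_m(X)$, so $\ga=1$. An almost holomorphic map onto a curve is a morphism, and so $\sh$ is the required fibration.
\end{proof}

{\em Remark.} Let $X$ be a minimal surface of general type with $\ga(X)=2$. Since $p_g(X_i)\ge d_i\chi(\OO_X)-1$, Proposition \ref{product} with $V_i=V_i'=H^0(X_i,K_{X_i})$ gives $P_2(X)\ge4\chi(\OO_X)$, that is $K_X^2\ge3\chi(\OO_X)$. This recovers the inequality that follows from \cite{horikawa} and \cite{reid}, with no analysis of the canonical map.

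\section{The proof of Theorem \ref{exp}}

From now on $\pialg(X)$ is generically large. We keep the notation of the previous section, so that $\ga=n$ and $Y=X$. We need Koll\'ar's nonvanishing theorem (\cite{ko1}, \cite{ko2}) in a version with multiplier ideals, and we include its short proof.

\begin{lem}\label{nonvanishing}
Let $L$ be a divisor and let $\Delta$ be an effective $\Q$-divisor such that $L-\Delta$ is big. Then $H^0(X,\OO_X(K_X+L)\otimes\J(\Delta))\ne0$.

If moreover $L-\Delta$ is ample, then for every $i$
$$h^0(X_i,\OO_{X_i}(K_{X_i}+L_i)\otimes\J(\Delta_i))=d_i\,h^0(X,\OO_X(K_X+L)\otimes\J(\Delta)).$$
\end{lem}

\begin{proof}
Enlarging $\Delta$ makes $\J(\Delta)$ smaller, so by Kodaira's lemma we may assume that $H:=L-\Delta$ is ample. By Nadel vanishing, the two dimensions in the statement are Euler characteristics. Multiplier ideals commute with \'etale pull-back, and Euler characteristics are multiplicative in \'etale covers. This proves the equality.

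It is now enough to find a nonzero section on some $X_i$. Choose the point $x$ of Lemma \ref{seshadri} outside the support of $\Delta$. Since $H-\delta A$ is ample for some rational $\delta>0$, we have $\varepsilon(H_i,x_i)>n$ for $i\gg0$. Let $\mu$ be the blow-up of $x_i$ and $E$ its exceptional divisor. Then $\mu^*H_i-nE$ is ample, and Nadel vanishing on the blow-up gives
$$H^1(X_i,\OO_{X_i}(K_{X_i}+L_i)\otimes\J(\Delta_i)\otimes\mathfrak m_{x_i})=0.$$
So there is a section that does not vanish at $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
(1) By Lemma \ref{nonvanishing} we have $P_m(X)\ge1$ for all $m\ge2$. Theorem \ref{BM} then gives
\begin{equation}\label{step}
P_{m+2}(X)^{1/n}\ge P_m(X)^{1/n}+P_2(X)^{1/n}\qquad\text{for } m\ge2.
\end{equation}
The claim follows by induction, starting from $m=2$ and $m=3$.

(2) Choose an effective $\Q$-divisor $\Delta$ such that $L-\Delta$ is ample, and set
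$$V_i:=H^0(X_i,\OO_{X_i}(K_{X_i}+L_i)\otimes\J(\Delta_i)).$$
By Lemma \ref{nonvanishing} we have $\dim V_i\ge d_i$. The same lemma shows that $|K_X+L|$ is nonempty, so $B:=K_X+2L$ is big.

Let $s,s'\in V_i$ be nonzero. Since $B_i-\divi(s)-\Delta_i$ is ample, we have
$$\OO_{X_i}(-\divi(s))\cdot\J(\Delta_i)=\J(\divi(s)+\Delta_i)\subset\J(\|B_i\|).$$
Hence $ss'$ is a section of $\mathcal F_i:=\OO_{X_i}(K_{X_i}+B_i)\otimes\J(\|B_i\|)$. This sheaf is the pull-back of $\mathcal F:=\OO_X(K_X+B)\otimes\J(\|B\|)$ by \cite[Theorem 11.2.16]{laz}. Since $B$ is big, neither $\mathcal F$ nor $\mathcal F_i$ has higher cohomology (\cite[Theorem 11.2.12]{laz}). So $h^0(\mathcal F_i)=d_ih^0(\mathcal F)$, and Proposition \ref{product} with $V_i'=V_i$ yields
$$d_i\,h^0(2K_X+2L)\ge h^0(\mathcal F_i)\ge2^nd_i-o(d_i).$$
We conclude by letting $i\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{image}}

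In this section $X$ is of general type and $\pialg(X)$ is generically large. Let $m\ge4$, let $\varphi$ be the $m$-canonical map, and let $W\subset\pp^{P_m(X)-1}$ be its image. By Theorem \ref{exp}, the dimension $e$ of $W$ is positive. We compare the lower bound for $P_m(X)$ with the following upper bound.

\begin{prop}\label{degree}
One has $\deg W\le(me)^eP_2(X)$.
\end{prop}

\begin{proof}
Set $N:=P_2(X)$ and choose general points $y_1,\dots,y_N\in X$. No nonzero section of $2K_X$ vanishes at all of them. Near each $y_l$, the map $\varphi$ is a smooth morphism to the smooth locus of $W$.

Suppose that $\deg W>N(me)^e$. For $k\gg0$, the forms of degree $k$ cut out on $W$ a vector space of dimension $(\deg W)k^e/e!+O(k^{e-1})$. Vanishing to order at least $kme+1$ at the points $\varphi(y_l)$ imposes at most $N(kme)^e/e!+O(k^{e-1})$ conditions. So for $k\gg0$ there is a form of degree $k$ that satisfies these conditions and does not vanish identically on $W$.

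Substituting in this form the sections of $mK_X$, we get a divisor $D\in|kmK_X|$. Near $y_l$, it has multiplicity at least $kme+1$ along the fibre of $\varphi$ through $y_l$, which is smooth of codimension $e$. Set
$$\Delta:=\frac{e}{kme+1}\,D.$$
Then $\Delta$ has multiplicity at least $e$ along each of these fibres, so $\J(\Delta)$ vanishes at $y_1,\dots,y_N$. On the other hand, $K_X-\Delta$ is $\Q$-linearly equivalent to $K_X/(kme+1)$, hence it is big. By Lemma \ref{nonvanishing} there is a nonzero section of $\OO_X(2K_X)\otimes\J(\Delta)$. This contradicts the choice of the points $y_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
Since $m$ is even, (\ref{step}) gives $P_m(X)\ge(m/2)^nP_2(X)$. Since $W$ is nondegenerate, $\deg W\ge P_m(X)-e$. By Proposition \ref{degree} we obtain
$$(m/2)^nP_2(X)\le(me)^eP_2(X)+e.$$
Dividing by $P_2(X)\ge1$ gives the first assertion.

For $m=4$ we get $2^n\le(4e)^e+e\le(5e)^e\le(5n)^e$, so $e\ge n/\log_2(5n)$. If $e=1$, the first of these inequalities reads $2^n\le5$, and therefore $n\le2$.
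\end{proof}

\begin{thebibliography}{BPS}

\bibitem[BPS]{bps} M. A. Barja, R. Pardini, L. Stoppino, {\em Linear systems on irregular varieties}, J. Inst. Math. Jussieu {\bf 19} (2020), 2087--2125.

\bibitem[Ca]{campana} F. Campana, {\em Remarques sur le rev\^etement universel des vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Soc. Math. France {\bf 122} (1994), 255--284.

\bibitem[DD]{dd} G. Di Cerbo, L. F. Di Cerbo, {\em On Seshadri constants of varieties with large fundamental group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 19} (2019), 335--344.

\bibitem[EKL]{ekl} L. Ein, O. K\"uchle, R. Lazarsfeld, {\em Local positivity of ample line bundles}, J. Differential Geom. {\bf 42} (1995), 193--219.

\bibitem[Ga]{gardner} R. J. Gardner, {\em The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. {\bf 39} (2002), 355--405.

\bibitem[GT]{gt} B. Green, T. Tao, {\em Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. {\bf 57} (2006), 495--504.

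\bibitem[Ho]{horikawa} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, V}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1981), 745--755.

\bibitem[JLT]{jlt} Z. Jiang, M. Lahoz, S. Tirabassi, {\em On the Iitaka fibration of varieties of maximal Albanese dimension}, Int. Math. Res. Not. (2013), no. 13, 2984--3005.

\bibitem[Ko1]{ko1} J. Koll\'ar, {\em Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. {\bf 113} (1993), 177--215.

\bibitem[Ko2]{ko2} J. Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[La]{laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{lm} R. Lazarsfeld, M. Musta\c t\u a, {\em Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 783--835.

\bibitem[Ok]{okounkov} A. Okounkov, {\em Brunn--Minkowski inequality for multiplicities}, Invent. Math. {\bf 125} (1996), 405--411.

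\bibitem[Pa]{pardini} R. Pardini, {\em The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. {\bf 159} (2005), 669--672.

\bibitem[Re]{reid} M. Reid, {\em $\pi_1$ for surfaces with small $K^2$}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979, 534--544.

\bibitem[Ta]{takayama} S. Takayama, {\em Non-vanishing theorems on an algebraic variety with large fundamental group}, J. Algebraic Geom. {\bf 8} (1999), 181--195.

\end{thebibliography}

\end{document}
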